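\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\TEQ}{\mathrm{TEQ}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\allowdisplaybreaks

\title{The Tournament Equilibrium Set and Other Retentive Solutions in Random Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tournament solution is a rule for choosing winners from pairwise comparisons. The top cycle, the uncovered set, the Banks set, and the minimal covering set are known to choose every alternative in almost all large tournaments. We prove that the same is true of Schwartz's tournament equilibrium set, a recursively defined refinement of the Banks set. In fact, almost every tournament has no proper retentive set, so Schwartz's conjecture, although false in general, holds for almost all tournaments. The proof uses only Schwartz's retentiveness axiom. It shows that \emph{every} tournament solution satisfying this axiom, a class that contains all of the solutions above, chooses all alternatives with high probability. This holds in the Condorcet random model with any fixed positive upset probability, and it survives arbitrary perturbations of the edge probabilities by a small constant.
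\end{abstract}

\section{Introduction}

When every two alternatives are compared, by a match or by a majority vote, the outcome is a \emph{tournament}. A tournament need not have an alternative that beats all others, and social choice theory offers many \emph{tournament solutions} for choosing winners in that case \cite{BBH16,Laslier97}. A basic test for such a solution is whether it excludes anything from a typical large tournament.

Several classical solutions fail this test. If the tournament is uniformly random, then with high probability every alternative lies in the top cycle \cite{MM62}, in the uncovered set and the Banks set \cite{Fey08}, and in the minimal covering set \cite{SF12}. Saile and Suksompong~\cite{SS20} and Manurangsi and Suksompong~\cite{MS21} showed that for the top cycle, the uncovered set, and the sets of $k$-kings between them, very little randomness is needed. They worked in the \emph{Condorcet random model}, where a weaker alternative upsets a stronger one with probability $p$, and in the \emph{generalized random model}, where each edge has its own probability in $[p,1-p]$.

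These results leave out one of the most selective solutions in the literature, the \emph{tournament equilibrium set} (TEQ) of Schwartz~\cite{Schwartz90}. Schwartz's axiom of \emph{retentiveness} asks that whenever an alternative is chosen, the best among the alternatives that beat it be chosen too. Here ``best'' is judged by the solution itself, and TEQ is the union of the minimal sets that meet this requirement. Since TEQ is contained in the Banks set, and therefore in every set of $k$-kings, it could be small even when these sets contain everything. As far as we know, its behavior has remained open even in the uniform model. Does TEQ discriminate in large tournaments? Does any solution that satisfies Schwartz's axiom?

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Tournament solution & Uniform & Condorcet, fixed $p>0$ & Generalized, $p\ge\frac12-\eta$\\ \hline\hline
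Top cycle, $k$-kings & \cite{Fey08,MM62} & \cite{LRG96,MS21,SS20} & \cite{MS21,SS20}\\ \hline
Banks set & \cite{Fey08} & Thm.~\ref{thm:main} & Thm.~\ref{thm:robust}\\ \hline
Minimal covering set & \cite{SF12} & Thm.~\ref{thm:main} & Thm.~\ref{thm:robust}\\ \hline
TEQ & Thm.~\ref{thm:main} & Thm.~\ref{thm:main} & Thm.~\ref{thm:robust}\\ \hline
Any self-retentive solution & Thm.~\ref{thm:main} & Thm.~\ref{thm:main} & Thm.~\ref{thm:robust}\\ \hline
\end{tabular}
\caption{Random models in which every alternative is chosen with high probability; $\eta>0$ is an absolute constant. The results in the first row also allow $p$ to tend to zero polynomially fast. In the generalized model, this is impossible for the Banks set and TEQ (Theorem~\ref{thm:negative}).}
\label{table:summary}
\end{table}

In this paper, we answer both questions in the negative. Call a tournament solution \emph{self-retentive} if it satisfies Schwartz's axiom. Our main result is that in the Condorcet random model with any fixed $p\in(0,1/2]$, every self-retentive solution chooses all $n$ alternatives with probability $1-n^{-\Omega(\log n)}$. More strongly, no proper subset of the alternatives is retentive. The case $p=1/2$ shows that TEQ chooses everything in almost all tournaments, and that almost all tournaments satisfy Schwartz's conjecture that the minimal retentive set is unique. All of the solutions mentioned so far are self-retentive, so the earlier theorems on the uniform model are consequences of a single axiom. We establish lower bounds on retentive sets in \textbf{Section~\ref{sec:size}} and prove the main result in \textbf{Section~\ref{sec:condorcet}}.

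In \textbf{Section~\ref{sec:generalized}}, we show that the conclusion persists when each edge probability is changed arbitrarily by at most a constant depending on $p$. In particular, it holds in the generalized random model for some constant $p<1/2$. We also show that it fails for TEQ and the Banks set in that model when $p=0.1/\log n$, far above the thresholds for $k$-kings. Table~\ref{table:summary} compares our results with earlier ones.

We now describe the idea of the proof. To certify that an alternative $y$ is a $k$-king or a Banks winner, one exhibits some paths or a transitive subtournament. For TEQ, we must instead rule out all retentive sets that avoid $y$, and such a set may adapt to the edges of $y$ at every level of the recursion. What limits this freedom is that if $z$ beats $y$, then the choice among the dominators of $z$ does not depend on the edges of $y$. We consider a retentive set whose density is nearly the least that a choice set can have. Such a set is almost determined by choices that do not involve $y$, and this remains true as we follow the recursion down. We can therefore plan many routes through the recursion before the edges of $y$ are fully revealed. Each route ends in a set of bounded size, which $y$ beats entirely with constant probability, and this forces $y$ into the retentive set. Hence the least possible density can be increased unless it already equals one.

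\subsection{Related Work}

Schwartz~\cite{Schwartz90} conjectured that every tournament has a unique minimal TEQ-retentive set. The conjecture is equivalent to several desirable properties of TEQ, including monotonicity \cite{LLL93}. Brandt et al.~\cite{BCK13} disproved it, and Brandt and Seedig~\cite{BS13} found a counterexample with $24$ alternatives. It holds for certain special classes of tournaments \cite{MSY15} and for tournaments with at most $14$ alternatives \cite{Yang16}. Deciding membership in TEQ is NP-hard \cite{BFHM10}, and a recent preprint of Dickey and Terzoglou~\cite{DT26} shows it to be PSPACE-complete. Retentive sets with respect to other solutions were studied by Brandt et al.~\cite{BBFH14}.

On the probabilistic side, \L{}uczak et al.~\cite{LRG96} analyzed the top cycle in the Condorcet random model, and Kim et al.~\cite{KSV17} introduced the generalized model. The theorems closest to ours are those of Fey~\cite{Fey08} and Scott and Fey~\cite{SF12}; we are not aware of earlier versions of their results on the Banks set and the minimal covering set outside the uniform model. Not every solution is indiscriminate: the bipartisan set contains about half of the alternatives of a uniformly random tournament \cite{FR95}, and no stable solution is smaller on average \cite{BBSS18}.

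Our proof draws on three standard techniques: Erd\H{o}s's argument that small sets in a random tournament have a common dominator \cite{Erdos63}, the use of hypercontractivity to show that rare events are sensitive to noise \cite{KKL88,ODonnell14}, and the exposure of random edges in two rounds.

\section{Preliminaries}
\label{sec:prelim}

Let $T$ be a tournament on $V=\{x_1,\dots,x_n\}$. We write $v\succ x$ if $v$ dominates $x$. For $W\subseteq V$, $x\in W$, and $Q\subseteq W$, let
\[
W(x):=\{v\in W: v\succ x\},\qquad W(Q):=\{v\in W: v\succ x\text{ for all }x\in Q\}.
\]
A \emph{tournament solution} $F$ assigns to every tournament a nonempty set of its alternatives and commutes with isomorphisms. We write $F(W)$ for its choice from the subtournament on $W$, and set $F(\emptyset):=\emptyset$.

\begin{definition}
A nonempty set $S\subseteq W$ is \emph{$F$-retentive in $W$} if $F(W(x))\subseteq S$ for every $x\in S$. The solution $F$ is \emph{self-retentive} if, in every tournament and for every nonempty $W$, the set $F(W)$ is $F$-retentive in $W$.
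\end{definition}

The following are our main examples.
\begin{itemize}
\item The \emph{tournament equilibrium set} $\TEQ(W)$ is the union of the inclusion-minimal TEQ-retentive sets in $W$. The recursion is well founded because $|W(x)|<|W|$.
\item For $k\ge2$, the \emph{$k$-kings} are the alternatives with a path of length at most $k$ to every other alternative. Allowing paths of any length gives the \emph{top cycle}, and the $2$-kings form the \emph{uncovered set}.
\item The \emph{Banks set} consists of the top elements of the transitive sets $Q\subseteq W$ with $W(Q)=\emptyset$. It contains TEQ \cite{Schwartz90}.
\item A set $B\subseteq W$ is \emph{covering} if for each $y\in W\setminus B$, some $z\in B$ dominates both $y$ and every member of $B$ that $y$ dominates. One covering set is contained in all the others \cite{BBH16,Dutta88}; it is the \emph{minimal covering set}.
\end{itemize}

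In the \emph{generalized random model}, $x_i$ dominates $x_j$ with probability $p_{i,j}=1-p_{j,i}$, independently for all pairs. We also write $p_{v,x}$ for the probability that $v\succ x$. For $i<j$, we call $x_i$ \emph{stronger} than $x_j$. A \emph{$(p,\eta)$-model} is one in which $|p_{j,i}-p|\le\eta$ for all $i<j$. Here we always assume that $0<p\le1/2$ and $0\le\eta\le p/4$, so every edge has each direction with probability at least $p-\eta\ge3p/4$. The \emph{Condorcet random model} is the case $\eta=0$, and the \emph{uniform random model} is the case $\eta=0$, $p=1/2$. All logarithms are natural.

We use three known inequalities.

\begin{lemma}[Chernoff bound; see \cite{Hoeffding63}]
\label{lem:chernoff}
If $X$ is a sum of independent Bernoulli variables, or is hypergeometric, then $\Pr[X\le\E[X]/2]\le\exp(-\E[X]/8)$.
\end{lemma}

\begin{lemma}[\cite{McDiarmid89}]
\label{lem:mcdiarmid}
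Let $X$ be a function of independent variables such that changing the $i$th variable changes $X$ by at most $c_i$. Then $\Pr[|X-\E[X]|\ge t]\le2\exp(-2t^2/\sum_ic_i^2)$ for all $t>0$.
\end{lemma}

Given independent Bernoulli variables $\xi_i$, the products $\chi_A:=\prod_{i\in A}(\xi_i-\E[\xi_i])/\sqrt{\operatorname{Var}\xi_i}$ form an orthonormal basis for the functions of these variables. We write $\hat f(A):=\E[f\chi_A]$.

\begin{lemma}
\label{lem:hyper}
Suppose that every $\E[\xi_i]$ lies in $[\lambda,1-\lambda]$, and let $f$ be the indicator of an event of probability at most $\varepsilon$. Then $\sum_{|A|\le d}\hat f(A)^2\le(3/\lambda)^d\varepsilon^{3/2}$.
\end{lemma}

Indeed, $g:=\sum_{|A|\le d}\hat f(A)\chi_A$ satisfies $\|g\|_4\le(3/\lambda)^{d/2}\|g\|_2$ by the hypercontractive inequality \cite[Chapter~10]{ODonnell14}, and $\|g\|_2^2=\E[fg]\le\varepsilon^{3/4}\|g\|_4$ by H\"older's inequality.

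We also need two elementary facts about retentiveness.

\begin{lemma}
\label{lem:examples}
All of the tournament solutions listed above are self-retentive.
\end{lemma}

\begin{proof}
For TEQ, note that a union of retentive sets is retentive. A member of $W(x)$ reaches all of $W\setminus W(x)$ in at most two steps through $x$, so a $k$-king of $W(x)$ is a $k$-king of $W$; the same goes for the top cycle. If $Q$ witnesses that $y$ is in the Banks set of $W(x)$, then $Q\cup\{x\}$ witnesses this in $W$. Finally, let $B$ be the minimal covering set of $W$ and let $x\in B$. If $y\in W(x)\setminus B$, then the alternative $z\in B$ that covers $y$ dominates $x$. Thus $B\cap W(x)$ is covering in $W(x)$, and so it contains the minimal covering set of $W(x)$.
\end{proof}

\begin{lemma}
\label{lem:dominating}
If $F$ is self-retentive and $S$ is $F$-retentive in $W$, then every $y\in W\setminus S$ is dominated by a member of $S$.
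\end{lemma}

\begin{proof}
We use induction on $|W|$. Take $x\in S$. Either $x\succ y$, or $y\in W(x)$ and the induction hypothesis applies to the set $F(W(x))\subseteq S$, which is retentive in $W(x)$.
\end{proof}

\section{Size of Retentive Sets}
\label{sec:size}

In this section, we show that retentive sets have linear size and that choice sets are well distributed. Until the end of the proof of Theorem~\ref{thm:robust}, we fix $p\in(0,1/2]$ and let $F$ be any self-retentive solution; ``retentive'' means $F$-retentive. No constant will depend on $F$, and the constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $p$. Estimates involving the size of a set are asserted only when that size is sufficiently large.

We also \emph{mark} each alternative with probability $p/2$, independently of the other marks and of the edges. In Section~\ref{sec:condorcet}, the marks will serve as a first round of exposure for the edges of one additional alternative.

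We will often use the following observation. For fixed $Q\subseteq W$, the set $W(Q)$ is disjoint from $Q$ and is determined by the edges incident to $Q$. Hence, conditionally on those edges, the edges and marks inside $W(Q)$ have their original distribution.

\subsection{Inherited Properties}

Our arguments follow the recursion down to sets of constant size, where a union bound over all of the sets involved is not available. The first lemma replaces this union bound.

\begin{definition}
\label{def:good}
Suppose that we are given a notion of a \emph{fine} set, where whether $W$ is fine depends only on the edges and marks inside $W$. Given $M$ and $\kappa$, call $W$ \emph{good} if either $|W|<M$, or $W$ is fine and $W(x)$ is good for all but at most $|W|^{1-\kappa}$ alternatives $x\in W$.
\end{definition}

\begin{lemma}
\label{lem:inherit}
There are $b_0>0$, $\kappa\in(0,1)$, and $M_0$, depending only on $p$, such that the following holds in every $(p,\eta)$-model, for all $M\ge M_0$ and $b\in[b_0,2b_0]$. If each set of size $m\ge M$ fails to be fine with probability at most $\frac12\exp(-b\log^2m)$, then each set of size $m\ge1$ fails to be good with probability at most $\exp(-b\log^2m)$.
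\end{lemma}

\begin{proof}
We use induction on $m$. Let $|W|=m\ge M$ and $\varepsilon:=\exp(-b\log^2(pm/4))$. For $x\in W$, let $E_x$ be the event that $|W(x)|\ge pm/4$ and $W(x)$ is not good. The induction hypothesis gives $\Pr[E_x]\le\varepsilon$. We claim that for some $c=c(p)>0$ and all distinct $x,x'\in W$,
\begin{equation}
\label{eq:pair}
\Pr[E_x,\ E_{x'},\text{ and }x'\succ x]\le\varepsilon\exp\bigl(-c\sqrt{\log(1/\varepsilon)}\bigr).
\end{equation}

Reveal the edges incident to $x$ or $x'$, together with the edges and marks inside $W(x)$. This determines $E_x$. Let $Y$ be the conditional probability that $E_{x'}$ holds and $x'\succ x$. By the Cauchy--Schwarz inequality, the left side of \eqref{eq:pair} is at most $\sqrt{\varepsilon\E[Y^2]}$.

To bound $\E[Y^2]$, condition first on the edges incident to $x'$. We may assume that $x'\succ x$ and that $W':=W(x')$ has size at least $pm/4$, since otherwise $Y=0$. Then $x,x'\notin W'$. Let $f$ be the indicator that $W'$ is not good, viewed as a function of the edges and marks inside $W'$, so that $\E[f]\le\varepsilon$. The set $I:=W'\cap W(x)$ is independent of these variables, and it contains each member of $W'$ independently with probability at most $1-p/2$. Now $Y$ is the conditional expectation of $f$ given the variables inside $I$. Thus $Y=\sum_{v(A)\subseteq I}\hat f(A)\chi_A$, where $v(A)$ is the set of alternatives involved in the variables of $A$. If $|v(A)|\le t$, then $|A|\le t^2$. By Lemma~\ref{lem:hyper} and Parseval's identity, the conditional expectation of $Y^2$ is therefore at most
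\[
\sum_A\hat f(A)^2(1-p/2)^{|v(A)|}\le(6/p)^{t^2}\varepsilon^{3/2}+(1-p/2)^t\varepsilon .
\]
Take the largest integer $t$ with $(6/p)^{t^2}\le\varepsilon^{-1/4}$. For a suitable $c(p)$ and all small $\varepsilon$, the right side is at most $\varepsilon\exp(-2c\sqrt{\log(1/\varepsilon)})$. This proves \eqref{eq:pair}.

Put $\kappa:=c\sqrt{b_0}/16$, where $b_0$ is so small that $b_0\log(4/p)\le\kappa<1$. Then
\[
\varepsilon\le m^{4\kappa}\exp(-b\log^2m)\qquad\text{and}\qquad\exp\bigl(-c\sqrt{\log(1/\varepsilon)}\bigr)\le m^{-8\kappa}.
\]
If more than $m^{1-\kappa}$ of the events $E_x$ occur, then the event in \eqref{eq:pair} occurs for at least $m^{2-2\kappa}/4$ ordered pairs. By Markov's inequality, this has probability at most $4m^{-2\kappa}\exp(-b\log^2m)$. By Lemma~\ref{lem:chernoff}, the probability that some $W(x)$ has size below $pm/4$ is $e^{-\Omega(m)}$. Adding the probability that $W$ is not fine completes the induction when $M_0$ is large.
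\end{proof}

We fix $b_0$ and $\kappa$ from now on. A probability concerning a set of size $m$ is \emph{negligible} if, for some $b>b_0$, it is at most $\exp(-b\log^2m)$ for all large $m$, uniformly in $F$. A negligible bound stays negligible if we multiply it by $\exp(o(\log^2m))$ or apply it to sets of size $m^{1-o(1)}$. By Lemma~\ref{lem:inherit}, if sets fail to be fine with negligible probability, then for every sufficiently large $M$ they fail to be good with negligible probability.

\subsection{Regular Sets}

Let $|W|=m$ and $\ell=\ell(m):=\log^{10}m$. We call $x\in W$ \emph{biased} for a set $B\subseteq W$ if
\[
\Bigl||B\cap W(x)|-\sum_{v\in B\setminus\{x\}}p_{v,x}\Bigr|>\frac{|B|}{\log^2m}+\ell,
\]
and \emph{unbiased} otherwise.

\begin{definition}
The set $W$ is \emph{regular} if the following hold.
\begin{itemize}
\item[(R1)] $pm/4\le|W(x)|\le(1-p/4)m$ for every $x\in W$.
\item[(R2)] For every $B\subseteq W$, at most $\ell$ alternatives are biased for $B$.
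\item[(R3)] Every retentive set in $W$ has size at least $m^{1-\kappa/2}$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:regular}
There is $\eta_0>0$ such that in every $(p,\eta)$-model with $\eta\le\eta_0$, each set of size $m$ is regular with probability at least $1-\exp(-\log^3m)$.
\end{lemma}

\begin{proof}
Property (R1) fails with probability $e^{-\Omega(m)}$ by Lemma~\ref{lem:chernoff}. If (R2) fails for $B$, then $|B|>\ell$, and some set $X$ of $\lceil\ell/2\rceil$ alternatives is biased for $B$ in the same direction. The sum $\sum_{x\in X}|B\cap W(x)|$ then differs from its mean by more than $|B||X|/\log^2m$. This sum depends on at most $|B||X|$ edges, each of which changes it by at most one. By Lemma~\ref{lem:mcdiarmid}, (R2) fails with probability at most $\sum_{s>\ell}2m^{2s}\exp(-s\log^6m)$.

Choose $\eta_0\in(0,p/4]$ with $\log(p+2\eta_0)/\log(p-\eta_0)>1-\kappa/2$, and put $q:=p-\eta_0$. If $q^{|Q|}m\ge\ell$, then $W(Q)$ is empty with probability at most $e^{-\ell/2}$. There are $\exp(O(\log^2m))$ such sets $Q$, so we may assume that $W(Q)\ne\emptyset$ for all of them. The failure probabilities so far add up to less than $\exp(-\log^3m)$, and it remains to deduce (R3).

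Let $S_0$ be retentive in $W_0:=W$. While $W_k\neq\emptyset$, we pick $x\in S_k$ and put $W_{k+1}:=W_k(x)$ and $S_{k+1}:=F(W_{k+1})\subseteq S_k\cap W(x)$. If $|S_k|>\ell^2$, we pick $x$ among the $\lfloor\ell\rfloor+1$ strongest members of $S_k$ so that it is unbiased for $S_k$ in $W$. Then
\[
|S_{k+1}|\le(p+\eta_0+\log^{-2}m)|S_k|+2\ell\le(p+2\eta_0)|S_k|.
\]
If $|S_k|\le\ell^2$, we pick an $x$ that is dominated by at most half of $S_k$. The set $Q$ of picked alternatives has $W(Q)=\emptyset$, so
\[
\frac{\log m-\log\ell}{\log(1/q)}<|Q|\le\frac{\log|S_0|}{\log(1/(p+2\eta_0))}+O(\log\log m).
\]
By the choice of $\eta_0$, this gives $|S_0|\ge m^{1-\kappa/2}$.
\end{proof}

By (R1), sizes decrease geometrically when we repeatedly pass from a regular set $W$ to some $W(x)$. If the sizes $m_k$ in such a sequence are all at least $N$, then
\begin{equation}
\label{eq:sums}
\sum_k\frac1{\log^2m_k}=O\Bigl(\frac1{\log N}\Bigr),\qquad
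\sum_k\frac1{\sqrt{m_k}}=O\Bigl(\frac1{\sqrt N}\Bigr),\qquad
\sum_k\frac{\ell(m_k)}{m_k}=O\Bigl(\frac{\ell(N)}N\Bigr).
\end{equation}

\subsection{Linear Lower Bounds}

For the rest of this section, we work in the Condorcet random model. The \emph{head} $H_W$ of a set $W$ of size $m$ consists of its $h=h(m):=\lceil m/\log^2m\rceil$ strongest members. The definition of bias gives
\begin{align}
|B\cap W(x)|&=p|B|+O(m/\log^2m)&&\text{if $x\in H_W$ is unbiased for $B$,}\label{eq:thin}\\
|W(x)|&\ge(p-2/\log^2m)\,m&&\text{if $x\in W$ is unbiased for $W$.}\label{eq:whole}
\end{align}

\begin{lemma}
\label{lem:linear}
There is $d_0=d_0(p)>0$ such that, except with negligible probability, every retentive set in $V$ has size at least $d_0n$.
\end{lemma}

\begin{proof}
Let ``fine'' mean regular, and fix a large $M$. Except with negligible probability, $W_0:=V$ is good. Let $S_0$ be retentive in $V$.

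Suppose that $W_k$ is good, $m:=|W_k|\ge M$, and $S_k$ is retentive in $W_k$. By (R2) and (R3), among the $\lceil2m^{1-\kappa}\rceil$ strongest members of $S_k$ there is an $x$ that is unbiased for both $S_k$ and $W_k$ and for which $W_k(x)$ is good. Put $W_{k+1}:=W_k(x)$, which is nonempty, and $S_{k+1}:=F(W_{k+1})\subseteq S_k\cap W_k(x)$. Using (R3) again, we get
\[
|S_{k+1}|\le(p+\log^{-2}m)|S_k|+2m^{1-\kappa}+\ell\le(p+2/\log^2m)|S_k|.
\]
By \eqref{eq:whole}, the density $|S_k|/|W_k|$ grows by a factor of at most $1+O(1/\log^2m)$ in this step. By \eqref{eq:sums}, it grows by a factor of at most two over the whole process. When the process stops, $|W_k|<M$, so the density is at least $1/M$. Hence we may take $d_0:=1/(2M)$.
\end{proof}

Next, we show that many strong alternatives are chosen. An \emph{initial segment} of a set consists of its $t$ strongest members, for some $t$.

\begin{lemma}
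\label{lem:segment}
Except with negligible probability, $|F(V)\cap I|\ge d_0|I|/2$ for every initial segment $I$ of $V$ with $|I|\ge n/\log^3n$.
\end{lemma}

\begin{proof}
If $p=1/2$, then by symmetry $F(V)$ is a uniformly random subset of $V$ given its size, and the claim follows from Lemmas~\ref{lem:chernoff} and~\ref{lem:linear}.

Let $p<1/2$. Let $K=O(\log\log n)$ be the least integer with $((1-p)/p)^K\ge\log^4n$, and put $n':=(1-p)^Kn/(2\log^3n)=n^{1-o(1)}$. By Lemmas~\ref{lem:regular} and~\ref{lem:linear} and a union bound, we may assume that $V$ is regular and that $|F(V(Q))|\ge d_0|V(Q)|$ whenever $|Q|\le K$ and $|V(Q)|\ge n'$.

Start from $W_0:=V$, and write $I_k:=W_k\cap I$, $A_k:=F(W_k)\cap I$, $B_k:=F(W_k)\setminus I$, and $\ell:=\ell(n)$. While $k<K$ and $|B_k|>3\ell$, pick $x$ among the $\lfloor3\ell\rfloor+1$ strongest members of $B_k$ so that it is unbiased in $V$ for $I_k$, $A_k$, and $B_k$. Put $W_{k+1}:=W_k(x)$. Then $F(W_{k+1})\subseteq F(W_k)\cap V(x)$, and $x$ is weaker than every member of $I$. With $\delta:=\log^{-2}n$, it follows that
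\begin{gather*}
|I_{k+1}|\ge(1-p-\delta)|I_k|-\ell,\qquad|A_{k+1}|\le(1-p+\delta)|A_k|+\ell,\\
|B_{k+1}|\le(p+\delta)|B_k|+4\ell.
\end{gather*}
At the stopping time $k$, we thus have $|I_k|\ge(1-o(1))(1-p)^k|I|\ge n'$ and $|A_k|/|I_k|\le|A_0|/|I|+o(1)$. Moreover, $|B_k|=o(|I_k|)$, since either $|B_k|\le3\ell$, or $k=K$ and $|B_k|\le2p^Kn+4K\ell$. Now $|A_k|+|B_k|\ge d_0|W_k|\ge d_0|I_k|$ yields $|A_0|/|I|\ge d_0-o(1)$.
\end{proof}

The last lemma of this section says that every alternative has many edges in each direction to the chosen part of the head.

\begin{lemma}
\label{lem:spread}
There is $a=a(p)\in(0,d_0)$ such that, except with negligible probability, a set $W$ of size $m$ has the following properties for all distinct $z,v\in W$.
\begin{itemize}
\item[(S1)] $F(W(z))$ contains at least $am$ unmarked alternatives.
\item[(S2)] $F(W(z))\cap H_W$ contains at least $ah$ marked alternatives that dominate $v$.
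\item[(S3)] $F(W(z))\cap H_W$ contains at least $ah$ unmarked alternatives that $v$ dominates.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the following statements holds, except with negligible probability, for all $Q\subseteq W$ of size one or two. By Lemma~\ref{lem:chernoff}, $|W(Q)|=\Omega(m)$ and $|W(Q)\cap H_W|=\Omega(h)$. The latter set is an initial segment of $W(Q)$, so Lemmas~\ref{lem:linear} and~\ref{lem:segment} give $|F(W(Q))|=\Omega(m)$ and $|F(W(Q))\cap H_W|=\Omega(h)$. Since the marks are independent of the edges, (S1) follows.

Now condition on the edges incident to $Q$ and the edges inside $W(Q)$. For $v\in W\setminus(Q\cup W(Q))$, the marks and the edges between $v$ and $W(Q)$ have not been revealed. By Lemma~\ref{lem:chernoff}, for a suitable $a$ and all such $v$, the set $F(W(Q))\cap H_W$ contains the alternatives required in (S2) and (S3).

Given $z\ne v$, it therefore suffices to find such a $Q$ with $v\notin Q\cup W(Q)$ and $F(W(Q))\subseteq F(W(z))$. If $z\succ v$, take $Q=\{z\}$. Otherwise $v\in W(z)$, and some $z'\in F(W(z))$ dominates $v$. Indeed, if $v\notin F(W(z))$, this is Lemma~\ref{lem:dominating}; if $v\in F(W(z))$, any member of the nonempty set $F(W(\{z,v\}))\subseteq F(W(z))$ will do. We can then take $Q=\{z,z'\}$.
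\end{proof}

\section{Condorcet Random Model}
\label{sec:condorcet}

We now state our main result.

\begin{theorem}
\label{thm:main}
Fix $p\in(0,1/2]$, let $F$ be a self-retentive tournament solution, and draw $T$ from the Condorcet random model with parameter $p$. Except with negligible probability, and hence with probability $1-n^{-\Omega(\log n)}$, the only $F$-retentive set in $V$ is $V$ itself. In particular, $F(V)=V$.
\end{theorem}

\begin{corollary}
In all but an $n^{-\Omega(\log n)}$ fraction of the tournaments on $n$ labeled alternatives, TEQ contains every alternative and the minimal TEQ-retentive set is unique.
\end{corollary}

Let $d^*$ be the supremum of all $d\in[0,1]$ for which $\Pr[|F(V)|<dn]$ is negligible, uniformly over self-retentive $F$. Lemma~\ref{lem:linear} gives $d^*\ge d_0$. The theorem follows from the fact that this lower bound improves itself.

\begin{lemma}
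\label{lem:increment}
There is $\zeta>0$ such that, except with negligible probability, every retentive set $S\ne V$ in $V$ has size greater than $(d^*+\zeta)n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $F(V)$ is retentive, Lemma~\ref{lem:increment} shows that $d=\min\{1,d^*+\zeta\}$ meets the condition in the definition of $d^*$. Hence $d^*=1$. The lemma then says that there is no retentive set other than $V$.
\end{proof}

The remainder of this section proves Lemma~\ref{lem:increment}.

\subsection{Exposure and Sketches}

Let $\theta:=pa^2/32$. Call $W$ \emph{fine} if it is regular, satisfies (S1)--(S3), and has
\begin{equation}
\label{eq:fine}
|F(W(z))|\ge(d^*-\theta)|W(z)|\qquad\text{for all }z\in W.
\end{equation}
By Lemmas~\ref{lem:regular} and~\ref{lem:spread} and the definition of $d^*$, a set fails to be fine with negligible probability.

We choose the remaining constants in the following order. First, $M$ is large in terms of $p$, $a$, and $\theta$, and large enough that sets fail to be good with negligible probability. Second, $c_0:=\frac12(p/2)^M$. Third, $\zeta>0$ is small in terms of all of these. Fourth, $r$ is an integer with $(1-p)^r\le\zeta/2$. Finally, $n$ is large.

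Fix $y\in V$ and put $U:=V\setminus\{y\}$. A \emph{candidate} is a retentive set $S$ in $V$ with $y\notin S$ and $|S|\le(d^*+\zeta)n$. By a union bound over $y$, it suffices to show that the probability that a candidate exists is negligible.

Let $R$ be the set of alternatives that $y$ dominates. We generate $T$ in two rounds. In the first round, we generate the edges and marks inside $U$. In the second round, we place every marked alternative in $R$, and we place each unmarked $v$ in $R$ independently with probability
\[
\frac{p_{y,v}-p/2}{1-p/2}\in[\,p/2,\ 1-p\,].
\]
This gives $T$ the correct distribution. Except with negligible probability, $U$ is good and
\begin{equation}
\label{eq:top}
|F(U(z))|\ge(d^*-\zeta)|U(z)|\qquad\text{for all }z\in U.
\end{equation}
We fix such an outcome of the first round for the rest of the section.

The following fact connects the two rounds. If $W\subseteq U$ and $S\subseteq W$ is retentive in $W\cup\{y\}$, then
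\begin{equation}
\label{eq:blind}
S\setminus R\ne\emptyset,\qquad\text{and}\qquad F(W(z))\subseteq S\quad\text{for every }z\in S\setminus R.
\end{equation}
The first part is Lemma~\ref{lem:dominating}. The second holds because $y$ is not among the dominators of $z$.

A \emph{sketch} is a set of the form $F(U(z_1))\cup\dots\cup F(U(z_r))$ that has size at most $(d^*+\zeta)n$. There are at most $n^r$ sketches, and they are determined by the first round.

\begin{lemma}
\label{lem:sketch}
With probability at least $1-e^{-\sqrt n}$ over $R$, every candidate $S$ has a sketch $G$ with $|S\setminus G|\le3\zeta n$.
\end{lemma}

\begin{proof}
By (S3) and Lemma~\ref{lem:chernoff}, with the stated probability every set $F(U(z))\cap H_U$ has more than $3\ell(|U|)$ members outside $R$. Let $S$ be a candidate. By \eqref{eq:blind}, $S$ contains one of these sets, so $X:=(S\cap H_U)\setminus R$ has more than $3\ell(|U|)$ members.

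Put $B_0:=S$. For $i=1,\dots,r$, choose $z_i\in X$ that is unbiased for $S$, $U$, and $B_{i-1}$, and put $B_i:=B_{i-1}\setminus F(U(z_i))$. By \eqref{eq:blind}, we have $F(U(z_i))\subseteq S\cap U(z_i)$. By \eqref{eq:thin} and \eqref{eq:top}, the sizes of these two sets differ by at most $2p\zeta n+o(n)$. Consequently,
\[
|B_i|\le|B_{i-1}\setminus U(z_i)|+2p\zeta n+o(n)=(1-p)|B_{i-1}|+2p\zeta n+o(n).
\]
Thus $|B_r|\le(1-p)^rn+2\zeta n+o(n)\le3\zeta n$. The set $G:=\bigcup_iF(U(z_i))$ is contained in $S$, so it is a sketch, and $S\setminus G=B_r$.
\end{proof}

\subsection{Random Descents}

Given a sketch $G$, we define a random sequence $U=W_0\supset W_1\supset\dots\supset W_L$, called the \emph{descent} from $G$. It uses only the first round and its own random choices. Along with $W_k$, we maintain sets $Z_k\subseteq G_k\subseteq W_k$. Initially $G_0:=G$, and $Z_0$ is the set of unmarked members of $G$. We write $m_k:=|W_k|$ and $H_k:=H_{W_k}$.

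The descent stops at the first index $L$ with $m_L<M$. Suppose that $m_k\ge M$. The set of \emph{supporters} of $x\in H_k$ is
\[
P_k(x):=\{z\in Z_k: x\in F(W_k(z))\}.
\]
Note that $x$ dominates all of its supporters. We call $x\in H_k$ \emph{admissible} if
\begin{itemize}
\item $x$ is marked and $|P_k(x)|\ge a|Z_k|/2$;
\item $x$ is unbiased for $W_k$, $G_k$, and $Z_k$, and $W_k(x)$ is good.
\end{itemize}
We choose an admissible $u_k$ uniformly at random and put
\[
W_{k+1}:=W_k(u_k),\qquad G_{k+1}:=(G_k\cup H_k)\cap W_{k+1},\qquad Z_{k+1}:=Z_k\cap W_{k+1}.
\]

\begin{lemma}
\label{lem:descent}
Whenever $m_k\ge M$, an admissible alternative exists, and
\[
|G_k|\le(d^*+\theta)m_k\qquad\text{and}\qquad|Z_k|\ge am_k/2.
\]
Moreover, given the descent up to $W_k$, each $v\in W_k$ belongs to $W_{k+1}$ with probability at most $1-a/4$.
\end{lemma}

\begin{proof}
Every set $W_k$ reached is good, and is therefore fine if $m_k\ge M$. Initially $|G_0|/m_0\le d^*+\theta/2$, and $|Z_0|/m_0\ge a$ by (S1). By \eqref{eq:thin}, step $k$ changes each of these densities by $O(1/\log^2m_k)$. The total change is $O(1/\log M)$ by \eqref{eq:sums}, which gives the two bounds.

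Fix $v\in W_k$, let $h:=|H_k|$, and let $X$ be the set of marked members of $H_k$ that dominate $v$. Applying (S2) to each $z\in Z_k\setminus\{v\}$ gives $\sum_{x\in X}|P_k(x)|\ge(|Z_k|-1)ah$. The terms below $a|Z_k|/2$ contribute at most $ah|Z_k|/2$ in total, and every term is at most $|Z_k|$. Hence at least $ah/3$ members of $X$ meet the first condition for admissibility. At most $3\ell(m_k)+m_k^{1-\kappa}$ alternatives violate the second. So at least $ah/4$ admissible alternatives dominate $v$, out of at most $h$ admissible alternatives in all. Choosing any of them removes $v$.
\end{proof}

A descent is \emph{compatible} with $R$ if $W_L\subseteq R$ and the following hold at each level $k<L$.
\begin{itemize}
\item[(C1)] For every $z\in W_k\setminus\{u_k\}$, more than $2\ell(m_k)$ members of $F(W_k(z))\cap H_k$ are dominated by $u_k$ and lie outside $R$.
\item[(C2)] $|P_k(u_k)\setminus R|>4\theta m_k$.
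\end{itemize}

\begin{lemma}
\label{lem:compatible}
With probability $1-\exp(-n^{\Omega(1)})$ over $R$, the following holds for every sketch $G$: the descent from $G$ is compatible with $R$ with probability at least $c_0/2$.
\end{lemma}

\begin{proof}
Since there are at most $n^r$ sketches, it suffices to consider one. First fix the descent and let $R$ be random. Each unmarked alternative lies outside $R$ with probability at least $p$. By (S3), each count in (C1) has mean at least $pa|H_k|$. By Lemma~\ref{lem:descent}, the count in (C2) has mean at least $pa^2m_k/4=8\theta m_k$. By Lemma~\ref{lem:chernoff}, the conditions at level $k$ therefore fail with probability at most $e^{-\sqrt{m_k}}$, and these bounds sum to at most $1/2$. The conditions at level $k$ depend only on $R\cap(W_k\setminus W_{k+1})$. Hence all of them together are independent of the event $W_L\subseteq R$, which has probability at least $(p/2)^M$. So every fixed descent is compatible with probability at least $c_0$.

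We now prove concentration. Let $j_0:=\lfloor\log n/(2\log(4/p))\rfloor$. By (R1), we always have $m_{j_0}\ge(n-1)/\sqrt n$. Choose a constant $\gamma=\gamma(p)\in(0,1/3)$ with $(1-a/4)^{j_0}\le n^{-2\gamma}$ for all large $n$. For a descent, let $j$ be the first index with $m_j\le n^\gamma$, so that $j_0<j\le L$. With probabilities taken over the descent, define
\begin{align*}
\psi_1(R)&:=\Pr[W_L\subseteq R\text{, and (C1) and (C2) hold for all }j\le k<L],\\
\psi_2(R)&:=\Pr[\text{(C1) or (C2) fails for some }k<j].
\end{align*}
We have $\E_R[\psi_1]\ge c_0$ and $\E_R[\psi_2]\le n\exp(-n^{\gamma/2})$. By Markov's inequality, $\psi_2\le c_0/4$ except with probability $\exp(-n^{\Omega(1)})$.

The event defining $\psi_1$ depends only on $R\cap W_j$. Changing whether $v\in R$ thus changes $\psi_1$ by at most $c_v:=\Pr[v\in W_j]$. Lemma~\ref{lem:descent} gives $c_v\le(1-a/4)^{j_0}\le n^{-2\gamma}$, while $\sum_vc_v=\E[m_j]\le n^\gamma$. Hence $\sum_vc_v^2\le n^{-\gamma}$. By Lemma~\ref{lem:mcdiarmid}, $\psi_1\ge3c_0/4$ except with probability $2\exp(-c_0^2n^\gamma/8)$. The probability of compatibility is at least $\psi_1-\psi_2$, and the lemma follows.
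\end{proof}

We say that a descent \emph{tracks} a set $S\subseteq U$ if $|(S\cap W_k)\setminus G_k|\le\theta m_k$ for all $k<L$. The next lemma applies to every set close to the sketch, so that set may be chosen after $R$ is revealed.

\begin{lemma}
\label{lem:track}
Let $G$ be a sketch and let $S\subseteq U$ satisfy $|S\setminus G|\le3\zeta n$. Then the descent from $G$ tracks $S$ with probability at least $1-c_0/4$.
\end{lemma}

\begin{proof}
Let $B_k:=(S\cap W_k)\setminus G_k$ and $\beta_k:=|B_k|/m_k$. Then $\beta_0\le4\zeta$ and
\[
B_{k+1}=(B_k\setminus H_k)\cap W_k(u_k).
\]
Put $N:=1/\zeta$, where we may assume that $\sqrt N\ge M$. Let $i$ be the first index with $m_i\le N$, and let $i'\le L$ be the first index with $m_{i'}<\sqrt N$.

The proof of Lemma~\ref{lem:descent} shows that there are at least $a|H_k|/4$ choices for $u_k$. By (R2), the conditional probability that $u_k$ is biased for $B_k\setminus H_k$ is at most $m_k^{-1/2}$. By \eqref{eq:sums}, with probability $1-O(N^{-1/2})$ this happens for no $k<i$. Assume that this is so.

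Every member of $B_k\setminus H_k$ is weaker than $u_k$. For $k<i$, we thus have $|B_{k+1}|\le(p+\log^{-2}m_k)|B_k|+\ell(m_k)$. Together with \eqref{eq:whole}, this gives
\[
\beta_{k+1}\le\bigl(1+O(1/\log^2m_k)\bigr)\beta_k+O(\ell(m_k)/m_k).
\]
By \eqref{eq:sums}, $\beta_k=O(\ell(N)/N)$ for all $k\le i$, and in particular $|B_i|=O(\ell(N))$. The sets $B_k$ are decreasing, so $\beta_k=O(\ell(N)/\sqrt N)$ for all $k<i'$. This is at most $\theta$ when $\zeta$ is small.

By (R1), the descent always takes $\Omega(\log N)$ steps between $i$ and $i'$. By Lemma~\ref{lem:descent}, the probability that some member of $B_i$ survives all of them is at most $O(\ell(N))\cdot N^{-\Omega(1)}$. If none survives, then $B_k=\emptyset$ for all $k\ge i'$. The total failure probability tends to zero with $\zeta$, and $\zeta$ was chosen after $c_0$.
\end{proof}

It remains to combine the three lemmas on sketches, compatibility, and tracking.

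\begin{proof}[Proof of Lemma~\ref{lem:increment}]
Suppose that $R$ satisfies the conclusions of Lemmas~\ref{lem:sketch} and~\ref{lem:compatible}, and assume for contradiction that $S$ is a candidate. Take a sketch $G$ with $|S\setminus G|\le3\zeta n$. By Lemmas~\ref{lem:compatible} and~\ref{lem:track}, some descent from $G$ is compatible with $R$ and tracks $S$. Fix this descent.

Put $S_0:=S$ and $S_k:=F(W_k\cup\{y\})$ for $1\le k\le L$. Each $S_k$ is retentive in $W_k\cup\{y\}$. We prove by induction that $S_k\subseteq S$. Suppose that this holds for some $k<L$. Then $y\notin S_k$, so \eqref{eq:blind} applies to $S_k$ and $W_k$.

We first show that $S_k$ is large. By \eqref{eq:blind}, there is $z_0\in S_k\setminus R$, and $F(W_k(z_0))\subseteq S_k$. Since $u_k$ is marked, it lies in $R$, so $z_0\ne u_k$. By (C1), the set $(S_k\cap H_k)\setminus R$ has more than $2\ell(m_k)$ members. One of them, say $z$, is unbiased for both $S_k$ and $W_k$. By \eqref{eq:blind} and \eqref{eq:fine},
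\[
|S_k\cap W_k(z)|\ge|F(W_k(z))|\ge(d^*-\theta)|W_k(z)|.
\]
Applying \eqref{eq:thin} to both ends, we obtain $|S_k|\ge(d^*-2\theta)m_k$.

We next show that $u_k\in S_k$. The set $G_k\cup(S\cap W_k)$ contains both $S_k$ and $P_k(u_k)$. By Lemma~\ref{lem:descent} and tracking, it has size at most $(d^*+2\theta)m_k$. Hence at most $4\theta m_k$ supporters of $u_k$ lie outside $S_k$. By (C2), some supporter $z'$ of $u_k$ lies in $S_k\setminus R$, and \eqref{eq:blind} gives $u_k\in F(W_k(z'))\subseteq S_k$.

Since $y\succ u_k$, the dominators of $u_k$ in $W_k\cup\{y\}$ are exactly $W_{k+1}\cup\{y\}$. Retentiveness of $S_k$ now gives $S_{k+1}\subseteq S_k\subseteq S$, which completes the induction.

In particular, $y\notin S_L$, so $S_L\subseteq W_L\subseteq R$. This contradicts \eqref{eq:blind}. Hence there is no candidate, except with negligible probability.
\end{proof}

\section{Generalized Random Model}
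\label{sec:generalized}

The proof of Theorem~\ref{thm:main} uses the fact that all upsets are equally likely. However, once the conclusion is known for a bounded range of sizes, it propagates to all larger sizes under a weaker assumption.

\begin{theorem}
\label{thm:robust}
For every $p\in(0,1/2]$ there is $\eta>0$ with the following property. Let $F$ be a self-retentive tournament solution, and draw $T$ from the generalized random model with $|p_{j,i}-p|\le\eta$ for all $i<j$. With probability $1-n^{-\Omega(\log n)}$, the only $F$-retentive set in $V$ is $V$ itself. In particular, there is an absolute constant $\eta>0$ for which this holds whenever all $p_{i,j}$ lie in $[\frac12-\eta,\frac12+\eta]$.
\end{theorem}

\begin{proof}
Call $W$ \emph{full} if it is the only retentive set in $W$. Fix a large $M$. By Theorem~\ref{thm:main}, in the Condorcet random model a set of size $m\ge M$ fails to be full with probability at most $\frac14\exp(-b_0\log^2m)$. On such a set, a $(p,\eta)$-model is within total variation distance $\eta m^2$ of the Condorcet random model.

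Now call $W$ fine if it is regular and, in case $|W|\le4M/p$, also full. For a sufficiently small $\eta\le\eta_0$, Lemma~\ref{lem:regular} and the previous paragraph show that Lemma~\ref{lem:inherit} applies with $b=b_0$. It therefore suffices to prove that every good set $W$ of size $m\ge M$ is full. We use induction on $m$; the case $m\le4M/p$ holds by definition.

Let $m>4M/p$, let $S$ be retentive in $W$, and let $X$ be the set of all $x\in S$ for which $W(x)$ is good. For $x\in X$, we have $|W(x)|\ge M$ by (R1), so the induction hypothesis gives
\[
W(x)=F(W(x))\subseteq S.
\]
By (R3), $|X|\ge m^{1-\kappa/2}-m^{1-\kappa}>\ell$. So some $x\in X$ is unbiased for $B:=W\setminus S$. Since $B\cap W(x)=\emptyset$, this implies that $(3p/4-\log^{-2}m)|B|\le\ell$. Hence $|W\setminus X|\le m^{1-\kappa}+O(\ell)$. By (R1), each $v\in W$ dominates at least $pm/4-1$ alternatives of $W$, and so it dominates some $x'\in X$. Then $v\in W(x')\subseteq S$. Thus $S=W$.
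\end{proof}

All alternatives are $2$-kings with high probability as soon as every $p_{i,j}$ exceeds a suitable multiple of $\sqrt{\log n/n}$ \cite{SS20}, and the thresholds for larger $k$ are lower still \cite{MS21}. Our final result shows that TEQ and the Banks set need far more randomness.

\begin{theorem}
\label{thm:negative}
Let $p=0.1/\log n$. There are probabilities $p_{i,j}\in[p,1-p]$ for which, with high probability, some alternative lies outside the Banks set, and hence outside TEQ.
\end{theorem}

\begin{proof}
Fix a set $Z$ of $t:=\lceil5\log^2n\rceil$ alternatives. Let each member of $Z$ dominate each alternative outside $Z$ with probability $1-p$, and let all other probabilities be $1/2$. Put $s:=\lceil3\log n\rceil$, and consider three events.
\begin{itemize}
\item $E_1$: Some $y\notin Z$ is dominated by every member of $Z$.
\item $E_2$: The set $V\setminus Z$ has no transitive subset of size $s$.
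\item $E_3$: For every $Q\subseteq V\setminus Z$ of size $s$, some member of $Z$ dominates all of $Q$.
\end{itemize}
If all three occur, then a transitive set with top element $y$ avoids $Z$ and has size less than $s$, so it has a common dominator. Thus $y$ is not in the Banks set.

Each $y\notin Z$ has the property in $E_1$ independently with probability $(1-p)^t=n^{-1/2-o(1)}$, so $\Pr[E_1]\to1$. Next, $\Pr[\neg E_2]\le n^s2^{-s(s-1)/2}\to0$, because $\frac32\log2>1$. Finally, each member of $Z$ independently fails to dominate a given $Q$ with probability at most $sp=0.3+o(1)$. Hence
\[
\Pr[\neg E_3]\le n^s(sp)^t=\exp\bigl((3+5\log0.3+o(1))\log^2n\bigr)\to0.\qedhere
\]
\end{proof}

\section{Concluding Remarks}

We have shown that Schwartz's retentiveness axiom by itself prevents a tournament solution from excluding any alternative of a large random tournament, in the uniform model, in every Condorcet random model with fixed $p>0$, and in all nearby models. In these models, TEQ is no more selective than the top cycle, and counterexamples to Schwartz's conjecture are superpolynomially rare. A solution that is meant to discriminate in such tournaments, as the bipartisan set does, must give up the axiom.

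Two questions remain open. First, we do not know the threshold for TEQ in the generalized random model. Theorems~\ref{thm:robust} and~\ref{thm:negative} place it between $0.1/\log n$ and $\frac12-\eta$, and our proof gives no useful numerical value of $\eta$. Does every constant $p>0$ suffice? Second, in the Condorcet random model we have treated only fixed $p$. It would be interesting to know how fast $p$ may tend to zero, and in particular whether TEQ has the same threshold there as the uncovered set.

\end{document}
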